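\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}

\title{\boldmath Uniform acceleration maximizes the quantumness degradation of a highly accelerated Unruh-DeWitt detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A slow transverse drift is known to reduce slightly the loss of coherence of a highly accelerated Unruh-DeWitt detector. We show that this is an instance of an extremal property. Consider all smooth worldlines, stationary or not, whose proper acceleration never exceeds $a$. If $a\geq 50\Omega$, where $\Omega$ is the gap, and the switching is slow and log-concave, then uniform linear acceleration uniquely maximizes the leading-order, phase-averaged loss of coherence, visibility and complementarity. For the drifted trajectory, we prove that the mitigation grows strictly with the drift at every speed and every Gaussian interaction time when $a\geq5\Omega$, and that this fails when $a<2\sqrt3\,\Omega$. We also show that at zero gap the drifted trajectory is optimal among worldlines with the same acceleration and no greater torsion. For long interactions the attainable reduction is then $1-\pi/(2\sqrt3)\approx9.3\%$, unless the torsion $b$ exceeds $a$, in which case the smallest degradation rate is of order $a^2/b$. At zero gap the comparisons hold for every coupling strength.}

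\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Black hole radiance \cite{Hawking} and the Fulling-Davies-Unruh effect \cite{FDU} both show that what an observer finds in the vacuum depends on how the observer moves. In relativistic quantum information this becomes a question about noise. An accelerated qubit, modeled as an Unruh-DeWitt (UDW) detector \cite{FDU,DeWitt}, loses coherence to the field, and one would like to know which motions make the loss large and which make it small.

Most of what is known concerns the stationary worldlines classified by Letaw \cite{Letaw}. One of them combines proper acceleration $a$ with a constant transverse four-velocity $w$ \cite{Abdolrahimi}, and the drift can slow the decay of quantum Fisher information \cite{Liu}. Barros, Wu, Almeida and Costa \cite{Barros} found that it also mitigates the degradation of coherence and of wave-particle complementarity. Their result is the term of order $w^2$ for $w\ll1$, at long interaction times and for $a$ much larger than the gap $\Omega$.

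Good, Ju\'arez-Aubry, Moustos and Temirkhan \cite{Good} gave numerical evidence that all stationary motions with torsion are colder than uniform linear acceleration at small gap, and hotter at large gap. Parry and Louko \cite{Parry} treated the drifted motion analytically in the limits of small gap, large gap and large drift. In $2+1$ dimensions, Han, Imani, Feng and Mann \cite{Han} recently showed that the Gaussian-switched response on stationary worldlines decreases with torsion at sufficiently small gap, and determined where this fails. Non-stationary motion has been studied mainly through examples, adiabatic expansions and large-gap asymptotics \cite{Obadia,Kothawala,Matsuda}.

Here we compare arbitrary worldlines in $3+1$ dimensions, without expanding in the velocity, the gap or the interaction time. Our main result, Eq.~(\ref{main}), is that for $a\geq50\Omega$ and slow switching, \emph{every} departure from uniform linear acceleration mitigates the degradation, provided the acceleration stays at most $a$. At zero gap this follows quickly from the Lorentzian form of Schur's chord comparison theorem \cite{Lopez,Ni}. At nonzero gap the response is an oscillatory integral, and the difficulty is to find one threshold that serves all worldlines, however close to uniform acceleration they are. We are not aware of an earlier result of this kind. We also prove monotonicity in $w$ with an explicit threshold, and bound the mitigation that any motion of given torsion can achieve.

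Section~\ref{sec:2} reduces the measures of quantumness to one functional of the worldline. Section~\ref{sec:3} proves that uniform acceleration maximizes it, and Sec.~\ref{sec:4} treats the drifted trajectory and its optimality. The limitations are collected in Sec.~\ref{sec:5} and the conclusions in Sec.~\ref{sec:6}. We take $c=\hbar=1$ and signature $(+,-,-,-)$.

\section{\label{sec:2}Unruh-DeWitt theory for arbitrary motion}

\subsection{The theoretical model}

A point-like detector with levels $|g\rangle$, $|e\rangle$ and gap $\Omega\geq0$ follows a smooth timelike worldline $x(\tau)$ of bounded acceleration, where $\tau\in\mathbb R$ is proper time. It couples to a massless scalar field in the Minkowski vacuum through
\begin{equation}
\mathcal H_{\rm int}=\lambda\chi(\tau)\mu(\tau)\phi[x(\tau)],\qquad \mu(\tau)=\e^{i\Omega\tau}|e\rangle\langle g|+\e^{-i\Omega\tau}|g\rangle\langle e|.
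\end{equation}
The switching function $\chi\not\equiv0$ is non-negative and $C^1$, and $\chi$ and $\chi'$ decay at least exponentially. We write $\Sigma^2(\tau,\tau')=[x(\tau')-x(\tau)]^2$ for the squared interval. For a function $f$ of two proper times we define
\begin{equation}
\langle f\rangle(s)=\int_{-\infty}^{\infty}\d\tau\,\chi(\tau)\chi(\tau+s)f(\tau,\tau+s),\qquad A(s)=\langle1\rangle(s)\leq A(0).
\end{equation}
The Gaussian $\chi=\e^{-\tau^2/2T^2}$ used in ref.~\cite{Barros} has $A(s)=\sqrt\pi\,T\e^{-s^2/4T^2}$.

To leading order, the excitation and de-excitation probabilities are $\lambda^2\mathcal F^-$ and $\lambda^2\mathcal F^+$. In our notation, Satz's regulator-free formula \cite{Satz} for an arbitrary worldline reads
\begin{equation}
\mathcal F^{\pm}=\Gamma_\Omega[x]\pm\frac{\Omega A(0)}{4\pi},\qquad
\Gamma_\Omega[x]=\frac1{2\pi^2}\int_0^\infty\d s\left[\frac{A(0)}{s^2}-\cos(\Omega s)\,\langle\Sigma^{-2}\rangle(s)\right].
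\label{Gamma}
\end{equation}
It is derived for smooth $\chi$ of compact support. It extends to our $\chi$ by approximation, because Eq.~(\ref{chord}) below bounds $s^{-2}-\Sigma^{-2}$ by an integrable function of $s$.

\subsection{Quantum coherence and the complementarity relation}

Let the initial state be $\e^{i\varphi/2}\cos\frac\theta2|g\rangle+\e^{-i\varphi/2}\sin\frac\theta2|e\rangle$. The Dyson series to order $\lambda^2$ gives
\begin{align}
\rho_{ee}&\to\rho_{ee}+\lambda^2(\mathcal F^-\rho_{gg}-\mathcal F^+\rho_{ee}),\\
\rho_{eg}&\to(1-\lambda^2\Gamma_\Omega-i\lambda^2\delta)\rho_{eg}+\lambda^2\mathcal C\rho_{ge}.
\end{align}
Here the real level shift $\delta$ changes only a phase, and $\mathcal C=\iint\chi(\tau)\chi(\tau')\e^{i\Omega(\tau+\tau')}\mathcal W(\tau,\tau')\,\d\tau\d\tau'$, with $\mathcal W$ the Wightman function.

The term $\mathcal C$ enters $|\rho_{eg}|$ through $\mathrm{Re}(\mathcal C\e^{2i\varphi})$. It enters the fringe visibility in the same way, with $\varphi$ replaced by the reference phase of the gates. We average over this phase, which removes the term. For stationary motion with Gaussian switching, integrating over $\tau+\tau'$ gives $\mathcal C=\e^{-\Omega^2T^2}\Gamma_0$, so at the value $\Omega T=10$ of ref.~\cite{Barros} the average is immaterial.

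To order $\lambda^2$, the $l^1$ coherence $\mathcal Q=2|\rho_{eg}|$, and the visibility $\mathcal V$ and distinguishability $\mathcal D$ of the circuits of ref.~\cite{Barros}, are then
\begin{equation}
\mathcal Q=|\sin\theta|\,(1-\lambda^2\Gamma_\Omega),\quad
\mathcal V=1-\lambda^2\Gamma_\Omega,\quad
\mathcal D=\frac{\lambda^2\Omega A(0)}{2\pi},\quad
\mathcal V^2+\mathcal D^2=1-2\lambda^2\Gamma_\Omega.
\label{measures}
\end{equation}
We therefore call $\Gamma_\Omega[x]$ the \emph{degradation}.\footnote{The expression for $\mathcal Q$ in terms of $\mathcal F^\pm$ agrees with that of ref.~\cite{Barros} at $\theta=\pi/2$. By Eq.~(\ref{Gamma}), $\mathcal D$ is the same on every worldline. The $w$-dependence found there comes from imposing $\mathcal F^+=\e^{2\pi\Omega/a}\mathcal F^-$ on the drifted motion.}

At $\Omega=0$ the model is exactly solvable \cite{Landulfo}. Up to an overall phase the evolution is $\e^{-i\lambda\mu\Phi}$, where $\Phi=\int\chi\phi\,\d\tau$ has vacuum variance $\Gamma_0$. The coherence between the eigenstates of $\mu$ is thus multiplied by $\e^{-2\lambda^2\Gamma_0}$, and all our inequalities for $\Gamma_0$ apply at every coupling strength.

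\subsection{Geometry of the four-velocity}

From now on we set $a=1$ in derivations and restore it in the results. The four-velocity $u(\tau)$ moves in the hyperbolic space $u^2=1$, with speed equal to the proper acceleration. Let $d$ be the hyperbolic distance between $u(\tau_1)$ and $u(\tau_2)$, and put $S(\tau_1,\tau_2)=\sinh(d/2)$. Since $u(\tau_1)\cdot u(\tau_2)=1+2S^2$,
\begin{equation}
\Sigma^2(\tau,\tau+s)=s^2+4\iint_{0<t_1<t_2<s}S^2(\tau+t_1,\tau+t_2)\,\d t_1\d t_2.
\label{SigmaS}
\end{equation}
If the acceleration is at most $1$, then $d\leq|\tau_2-\tau_1|$, and we recover the chord comparison of refs.~\cite{Lopez,Ni}:
\begin{equation}
s\leq\Sigma(\tau,\tau+s)\leq\Sigma_U(s)\equiv2\sinh(s/2).
\label{chord}
\end{equation}
The upper bound is an identity precisely when $u$ is a unit-speed geodesic, that is, for the uniformly linearly accelerated worldline $x_U$. The lower bound is an identity for the inertial worldline $x_I$.

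\section{\label{sec:3}Trajectory effects at bounded acceleration}

\subsection{The theoretical model}

Let $x$ have proper acceleration at most $a$. We assume one of the following:
\begin{itemize}
\item[(a)] The worldline is arbitrary, and $\chi$ is positive and log-concave with $|\chi'|\leq\kappa\chi$, where $\kappa=a/50$. An example is $\chi=\mathrm{sech}(\tau/T)$ with $aT\geq50$.
\item[(b)] The worldline is stationary, and $A(s)$ is non-increasing for $s\geq0$. An example is a Gaussian of any width. In this case we put $\kappa=0$.
\end{itemize}
We measure the departure from uniform acceleration by
\begin{equation}
\eta=1-\frac{\Sigma^2}{\Sigma_U^2}\in[0,1],\qquad
\Delta=\frac1{\Sigma^2}-\frac1{\Sigma_U^2}=\frac{\eta}{\Sigma^2},
\end{equation}
and we write $p=\langle\eta\rangle$ and $r=\langle\Delta\rangle$. Equations (\ref{Gamma}) and (\ref{chord}) give
\begin{equation}
\Gamma_\Omega[x_U]-\Gamma_\Omega[x]=\frac1{2\pi^2}\int_0^\infty\cos(\Omega s)\,r(s)\,\d s,\qquad 0\leq p\leq\Sigma_U^2\,r.
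\label{gain}
\end{equation}
The function $r$ is integrable, because $0\leq\Delta\leq s^{-2}-\Sigma_U^{-2}$ and the last function has integral $1/2$.

For $\Omega=0$ the integral in Eq.~(\ref{gain}) is non-negative for any switching. For $\Omega>0$ we must show that no worldline can put most of the weight of $r$ at large $s$, where the cosine changes sign.

\subsection{Comparison of time scales}

A departure over a long interval must already be visible over shorter ones. In Appendix~\ref{App:A} we derive from the hyperbolic Ptolemy inequality that
\begin{equation}
p(\nu s)\leq\frac{2\nu}{2-\nu}\,\e^{\kappa(\nu-1)s}\,p(s),\qquad1<\nu<2.
\label{growth}
\end{equation}
The ratios $\nu=\frac32,\frac85,\frac53$ have product $4$, and their prefactors are $6$, $8$ and $10$. Hence
\begin{equation}
p(2s)\leq480\,\e^{3\kappa s/2}\,p(s/2).
\label{growth4}
\end{equation}

Next, split $[\tau,\tau+2s]$ into two halves with intervals $\Sigma_1$, $\Sigma_2$ and departures $\Delta_1$, $\Delta_2$. The reverse triangle inequality gives $\Sigma\geq\Sigma_1+\Sigma_2$, so $\Sigma^2\geq4\Sigma_1\Sigma_2$. In case (a), put $\chi_j=\chi(\tau+js)$. Log-concavity gives $\chi_0\chi_2\leq\sqrt{\chi_0\chi_1\cdot\chi_1\chi_2}$, and the arithmetic-geometric mean inequality yields
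\begin{align}
\chi_0\chi_2\,\Delta(\tau,\tau+2s)&\leq\frac{\eta(\tau,\tau+2s)}8\left[\frac{\chi_0\chi_1}{\Sigma_1^2}+\frac{\chi_1\chi_2}{\Sigma_2^2}\right]\nonumber\\
&\leq\frac{\chi_0\chi_1\Delta_1+\chi_1\chi_2\Delta_2}8+\frac{\e^{\kappa s}\chi_0\chi_2\,\eta(\tau,\tau+2s)}{4\Sigma_U^2(s)}.
\end{align}
The second line uses $\Sigma_j^{-2}=\Delta_j+\Sigma_U^{-2}(s)$, $\eta\leq1$ and $\chi_1\leq\e^{\kappa s}\min(\chi_0,\chi_2)$. Integrating over $\tau$, we obtain
\begin{equation}
r(2s)\leq\frac{r(s)}4+\frac{\e^{\kappa s}p(2s)}{4\Sigma_U^2(s)}.
\label{doubling}
\end{equation}
In case (b) the same steps without weights give $\Delta(2s)\leq\Delta(s)/4+\eta(2s)/[4\Sigma_U^2(s)]$. Multiplying by $A(2s)\leq A(s)$ gives Eq.~(\ref{doubling}) with $\kappa=0$.

We now insert Eq.~(\ref{growth4}) and $p\leq\Sigma_U^2r$. Since $\Sigma_U^2(s/2)/\Sigma_U^2(s)=[2\cosh(s/4)]^{-2}\leq\e^{-s/2}$ and $\kappa\leq1/50$, the result is a closed inequality for $r$:
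\begin{equation}
r(2s)\leq\frac14r(s)+120\,\e^{-9s/20}\,r(s/2).
\label{closed}
\end{equation}
It is linear in $r$, and its coefficients do not depend on the worldline. This is what makes the threshold uniform.

Let $J(L)=\int_L^\infty r\,\d s$. Integrating Eq.~(\ref{closed}) over $s\geq L$ gives
\begin{equation}
J(2L)\leq\frac12J(L)+480\,\e^{-9L/20}J(0).
\end{equation}
We iterate from $L=20$, using $J(20)\leq J(0)$ and $\sum_{i\geq0}960\cdot2^i\e^{-9\cdot2^i}<0.12$. This gives
\begin{equation}
J(20\cdot2^j)\leq1.12\cdot2^{-j}J(0),\qquad j=0,1,2,\dots
\label{tail}
\end{equation}
In particular $J(40)\leq0.56\,J(0)$ and $J(80)\leq0.28\,J(0)$. Since $J$ is non-increasing, also $J(s)\leq45J(0)/s$ for all $s>0$.

\subsection{Extremality of uniform acceleration}

Suppose $\Omega\leq1/50$. As $\cos0.8>0.69$ and $\cos1.6>-0.03$, we have for $s\geq0$
\begin{equation}
\cos(\Omega s)\geq0.69-0.72\,\Theta(s-40)-0.97\,\Theta(s-80),
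\end{equation}
where $\Theta$ is the step function. Therefore
\begin{equation}
\int_0^\infty\cos(\Omega s)\,r\,\d s\geq(0.69-0.72\cdot0.56-0.97\cdot0.28)J(0)\geq\frac{J(0)}{100}.
\end{equation}
For smaller gaps, an integration by parts does better:
\begin{equation}
\int_0^\infty\cos(\Omega s)\,r\,\d s=J(0)-\Omega\int_0^\infty\sin(\Omega s)J(s)\,\d s
\geq J(0)\left[1-45\Omega\int_0^\pi\frac{\sin\xi}{\xi}\,\d\xi\right].
\end{equation}
Here we used that $\int_{\pi/\Omega}^\infty\sin(\Omega s)J\,\d s\leq0$, because $J$ is non-increasing and tends to zero. The last integral is less than $1.86$. Finally, $J(0)/2\pi^2=\Gamma_0[x_U]-\Gamma_0[x]$. This vanishes only if $\Sigma=\Sigma_U$ on all short intervals, that is, only if $u$ is a unit-speed geodesic. We have proved our main result.

\medskip\noindent\textbf{Result 1.} \emph{Let $x$ have proper acceleration at most $a$, let (a) or (b) hold, and let $a\geq50\Omega$. Then}
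\begin{equation}
\Gamma_\Omega[x_U]-\Gamma_\Omega[x]\;\geq\;\max\left\{\frac1{100},\,1-\frac{84\Omega}{a}\right\}\big(\Gamma_0[x_U]-\Gamma_0[x]\big)\;\geq\;0.
\label{main}
\end{equation}
\emph{The left side vanishes only if $x$ has uniform linear acceleration $a$. At order $\lambda^2$, every other such worldline has strictly larger $\mathcal V$, $\mathcal V^2+\mathcal D^2$ and (for $\sin\theta\neq0$) $\mathcal Q$.}\medskip

Case (b) covers all of Letaw's classes, including helical motion. It proves, with one threshold for all torsions, the small-gap ordering seen numerically in ref.~\cite{Good}.

For a Gaussian on a non-stationary worldline, the ordering holds up to an exponentially small term. Define $\tilde\chi$ by continuing $\ln\chi$ along its tangent lines beyond $|\tau|=T^2/50$. Then $\tilde\chi$ satisfies (a), $\chi\leq\tilde\chi\leq1$, and $\int(\tilde\chi-\chi)\d\tau\leq100\,\e^{-T^2/5000}$. Replacing $\chi$ by $\tilde\chi$ changes $r(s)$ by at most $200\,\e^{-T^2/5000}(s^{-2}-\Sigma_U^{-2})$. So for $a\geq50\Omega$, every worldline with acceleration at most $a$ obeys
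\begin{equation}
\Gamma_\Omega[x]\leq\Gamma_\Omega[x_U]+\frac{50}{\pi^2}\,\e^{-(aT)^2/5000}.
\label{gauss}
\end{equation}
At the parameters $a=100\Omega$ and $\Omega T=10$ of ref.~\cite{Barros}, the exponential is $\e^{-200}$.

\section{\label{sec:4}Velocity effects at arbitrary speed}

\subsection{The drifted trajectory}

The worldline studied in refs.~\cite{Abdolrahimi,Barros} is
\begin{equation}
x_w(\tau)=\left(\frac a{\alpha^2}\sinh\alpha\tau,\ \frac a{\alpha^2}\cosh\alpha\tau,\ w\tau,\ 0\right),\qquad\alpha=\frac a{\sqrt{1+w^2}}.
\end{equation}
Its proper acceleration is $a$. Its torsion, the rate at which the acceleration turns in a Fermi-Walker frame, is $aw/\sqrt{1+w^2}$. With $a=1$ and $\zeta=1/(1+w^2)$, we find from its four-velocity and Eq.~(\ref{SigmaS}) that
\begin{equation}
S_w(s)=\frac{\sinh(\sqrt\zeta\,s/2)}{\sqrt\zeta},\qquad
\Sigma_w^2(s)=s^2+\frac{s^4}{12}G(\zeta s^2),\qquad G(y)=\sum_{n\geq0}\frac{24\,y^n}{(2n+4)!}.
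\label{Sw}
\end{equation}
As $w\to\infty$ the squared interval tends to $s^2+s^4/12$, that of Letaw's cusped worldline, which we denote by $x_\infty$ \cite{Good,Parry}. For Gaussian switching with $T\to\infty$, the two ends of the family have the known rates \cite{Letaw}
\begin{equation}
\frac{\Gamma_\Omega[x_U]}{A(0)}\to\frac\Omega{4\pi}\coth\frac{\pi\Omega}a,\qquad
\frac{\Gamma_\Omega[x_\infty]}{A(0)}\to\frac\Omega{4\pi}+\frac{a\,\e^{-2\sqrt3\,\Omega/a}}{8\sqrt3\,\pi}.
\label{rates}
\end{equation}
At $\Omega=a/2$ the second rate exceeds the first, so Result 1 does need a restriction on the gap.

Equation (\ref{rates}) also shows that the detector still responds as $w\to\infty$ at fixed $a$, contrary to the conclusion of ref.~\cite{Barros}. The term $(a\Delta\tau)^2/4w^2$ neglected in its Appendix A.2 has the same order as the term retained.

\subsection{Monotonicity in the velocity}

Assume that $A$ is non-increasing, and put $h=1/G$. This function is positive and decreasing on $[0,\infty)$, with $h(0)=1$ and $h'(0)=-1/30$. In Appendix~\ref{App:B} we show that it is convex. By Eq.~(\ref{Sw}), $s^{-2}-\Sigma_w^{-2}=[s^2+12h(\zeta s^2)]^{-1}$. With $s=\sqrt{12}\,t$ and $k=\sqrt{12}\,\Omega$, it follows that
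\begin{equation}
\frac{\partial\Gamma_\Omega[x_w]}{\partial\zeta}=\frac{\sqrt3}{\pi^2}\int_0^\infty\cos(kt)K(t)\,\d t,\qquad K(t)=\frac{t^2M(t)}{[t^2+H(t)]^2},
\label{deriv}
\end{equation}
where $H(t)=h(12\zeta t^2)$ and $M(t)=-h'(12\zeta t^2)A(\sqrt{12}\,t)$. The function $M$ is non-negative, and by convexity it is non-increasing. Convexity also gives $t^2+H\geq1+3t^2/5$, which justifies the differentiation and makes Eq.~(\ref{deriv}) continuous in $\zeta\in[0,1]$.

The integral is positive for $k=0$. For $0<\Omega\leq1/5$, let $t_*=\pi/(2k)$ be the first zero of the cosine, and define $\beta$ by $t_*^2+H(t_*)=1+\beta t_*^2$. Then
\begin{equation}
\beta\geq1-\frac{4k^2}{\pi^2}>0.805,\qquad k'\equiv\frac k{\sqrt\beta}<0.773.
\end{equation}
Since $t^2+H$ is convex in $t^2$, it is at most $1+\beta t^2$ for $t\leq t_*$ and at least $1+\beta t^2$ for $t\geq t_*$. Writing $K_*=M(t_*)\,t^2/(1+\beta t^2)^2$, we therefore have $K\geq K_*$ before $t_*$ and $0\leq K\leq K_*$ after it. We discard the later positive lobes of the cosine, replace $K$ by $K_*$ elsewhere, and rescale $t$. This gives
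\begin{equation}
\int_0^\infty\cos(kt)K\,\d t\geq\frac{M(t_*)}{\beta^{3/2}}\left[\frac\pi4(1-k')\e^{-k'}-k'\sum_{n\geq1}\int_{-\pi/2}^{\pi/2}\frac{\cos\xi\,\d\xi}{(2\pi n+\xi)^2}\right].
\label{lobes}
\end{equation}
The first term is $\int_0^\infty t^2(1+t^2)^{-2}\cos(k't)\,\d t$, and it exceeds $0.082$. The second bounds the discarded lobes of that integral, using $t^2(1+t^2)^{-2}\leq t^{-2}$.

The even part of $(2\pi n+\xi)^{-2}$ is $(2\pi n)^{-2}(1+y)/(1-y)^2$, with $y=\xi^2/(2\pi n)^2\leq1/16$. So the second term is at most $0.773\cdot2\cdot\frac{272}{225}\cdot\frac1{24}<0.078$, and the bracket is positive. If $M(t_*)=0$, then $K$ vanishes beyond $t_*$ and the integral is positive directly. Hence the degradation increases strictly with $\zeta$.

Conversely, at $\zeta=0$ and for Gaussian switching with $T\to\infty$, Eq.~(\ref{deriv}) divided by $A(0)$ tends to a positive multiple of $(1-k)\e^{-k}$. This is negative for $k>1$.

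\medskip\noindent\textbf{Result 2.} \emph{If $a\geq5\Omega$ and $A$ is non-increasing, then $\Gamma_\Omega[x_w]$ is strictly decreasing on $0\leq w\leq\infty$. This includes Gaussian switching of every width. If $a<2\sqrt3\,\Omega$, then for every sufficiently wide Gaussian, $\Gamma_\Omega[x_w]$ is increasing for large $w$.}

\subsection{Optimality of the drift}

Now let $x$ be any worldline whose proper acceleration has constant magnitude $a$ and whose torsion never exceeds $b$. The torsion may vary in time, and the motion need not be planar. The curve $u(\tau)$ then has geodesic curvature at most $b/a$.

Suppose first that $b\leq a$, and choose $w\in[0,\infty]$ with $b=aw/\sqrt{1+w^2}$. Schur's theorem in hyperbolic space \cite{Epstein} gives $S(\tau,\tau+s)\geq S_w(s)$; Appendix~\ref{App:C} contains a direct proof. By Eq.~(\ref{SigmaS}), $\Sigma\geq\Sigma_w$, and so $\Gamma_0[x]\geq\Gamma_0[x_w]$. For nonzero gap, Eq.~(\ref{Gamma}) gives, on every worldline,
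\begin{equation}
\Gamma_\Omega-\Gamma_0=\frac1{2\pi^2}\int_0^\infty(1-\cos\Omega s)\langle\Sigma^{-2}\rangle\,\d s\geq0.
\label{gapmon}
\end{equation}
On $x_w$ this is at most $\sqrt3\,\Omega^2A(0)/4\pi$, because $\Sigma_w^2\geq s^2+s^4/12$ and $1-\cos\Omega s\leq\Omega^2s^2/2$.

Suppose next that $b>a=1$. Appendix~\ref{App:C} gives $S\geq2s/5$ for $s\leq1/b$. On that range $\Sigma^2\geq s^2+4s^4/75$, and so
\begin{equation}
s^{-2}-\Sigma^{-2}\geq\frac1{20},\qquad0<s\leq1/b.
\end{equation}
Circular motion with torsion $b$, which is known to be cold at small gap and low speed \cite{Good,Biermann}, has $S=|\sin(\omega s/2)|/\omega$ with $\omega^2=b^2-1$. For it, $\Sigma^2-s^2=\omega^{-2}(s^2-4S^2)\leq\min(s^4/12,\,s^2/\omega^2)$. Thus $s^{-2}-\Sigma^{-2}\leq\min(1/12,\,1/b^2s^2)$, whose integral is $1/(\sqrt3\,b)$. Inserting these bounds in Eq.~(\ref{Gamma}), we obtain the following.

\medskip\noindent\textbf{Result 3.} \emph{Let $x$ have constant proper acceleration $a$ and torsion at most $b$. If $b=aw/\sqrt{1+w^2}$ with $0\leq w\leq\infty$, then for every switching function}
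\begin{equation}
\Gamma_\Omega[x]\geq\Gamma_\Omega[x_w]-\frac{\sqrt3\,\Omega^2}{4\pi a}A(0),
\label{optimal}
\end{equation}
\emph{so $x_w$ is an exact minimizer at zero gap. If $b>a$ and $A$ is non-increasing, then}
\begin{equation}
\frac{A(1/b)}{40\pi^2}\,\frac{a^2}b\;\leq\;\inf_x\Gamma_0[x]-\Gamma_0[x_I]\;\leq\;\frac{A(0)}{2\sqrt3\,\pi^2}\,\frac{a^2}b.
\label{tradeoff}
\end{equation}

For $b\leq a$ we have also shown that $\Gamma_\Omega[x]\geq\Gamma_0[x]\geq\Gamma_0[x_\infty]$. With Gaussian switching, Eq.~(\ref{rates}) then gives
\begin{equation}
\liminf_{T\to\infty}\frac{\Gamma_\Omega[x]}{\Gamma_\Omega[x_U]}\geq\frac a{2\sqrt3\,\Omega}\tanh\frac{\pi\Omega}a\ \xrightarrow[\ \Omega/a\to0\ ]{}\ \frac\pi{2\sqrt3}\approx0.907.
\end{equation}
The limit is the known small-gap temperature ratio of the cusped motion \cite{Good}. Here it becomes a sharp bound for all worldlines of constant acceleration $a$ whose torsion does not exceed $a$.

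\section{\label{sec:5}Model limitations}

The detector is point-like, its worldline is prescribed, and the field is a massless scalar in $3+1$ dimensions. Worldlines are compared at the same switching function of proper time. For $\Omega>0$, Eq.~(\ref{measures}) holds to order $\lambda^2$ and after the phase average.

We have not found the optimal thresholds. The constant $50$ in Result 1 is sufficient, while the cusped motion shows that it cannot be lowered below about $2.7$, corresponding to the crossing $\Omega/a\approx0.372$ of ref.~\cite{Good}. Result 2 leaves the window $2\sqrt3\leq a/\Omega<5$ open. For non-stationary motion with Gaussian switching we have proved only Eq.~(\ref{gauss}). At nonzero gap the drift is shown to be optimal only up to the last term of Eq.~(\ref{optimal}), which has relative order $\Omega^2/a^2$ at long times. Equation~(\ref{tradeoff}) fixes the scaling but not the constant.

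\section{\label{sec:6}Summary and conclusion}

The mitigation found in ref.~\cite{Barros} requires neither a small velocity nor a special trajectory. At high acceleration and for slow switching, uniform linear acceleration degrades coherence, visibility and complementarity more than any other motion obeying the same bound on the acceleration. The reason is geometric. Any other motion has shorter chords, and Eq.~(\ref{closed}) prevents the effect of this shortening from being concentrated at the long time separations where the gap could reverse its sign.

Along the drifted family, the protection grows all the way to the ultra-relativistic limit once $a\geq5\Omega$. At small gap and long times it saturates at about $9.3\%$, and no motion of the same acceleration with torsion at most $a$ does better. To reduce the zero-gap rate by a large factor, the acceleration must turn at a rate of the order of that factor times $a$, and circular motion achieves this scaling.

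\appendix

\section{\label{App:A}Derivation of the growth bound}

In the upper half-space model of hyperbolic space, two points $P$, $P'$ at heights $z$, $z'$ satisfy $2\sinh(d/2)=|P-P'|/\sqrt{zz'}$. The Euclidean Ptolemy inequality therefore gives its known hyperbolic form \cite{Valentine},
\begin{equation}
S_{13}S_{24}\leq S_{12}S_{34}+S_{14}S_{23},\qquad S_{ij}=S(\tau_i,\tau_j).
\label{ptolemy}
\end{equation}
For $\tau_1<\tau_2<\tau_3<\tau_4$, put $Y_{ij}=\sinh\frac{\tau_j-\tau_i}2$ and
\begin{equation}
q_{ij}=q(\tau_i,\tau_j)=1-S_{ij}^2/Y_{ij}^2\in[0,1].
\end{equation}
The $Y_{ij}$ satisfy Eq.~(\ref{ptolemy}) with equality. Let $\vartheta=Y_{14}Y_{23}/(Y_{13}Y_{24})\in(0,1)$. Dividing Eq.~(\ref{ptolemy}) by $Y_{13}Y_{24}$, and using $S_{ij}\leq Y_{ij}$ and the concavity of the square root, we get
\begin{equation}
\sqrt{(1-q_{13})(1-q_{24})}\leq1-\vartheta+\vartheta\sqrt{1-q_{14}}\leq\sqrt{1-\vartheta q_{14}}.
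\end{equation}
Hence $\vartheta q_{14}\leq q_{13}+q_{24}$. Choose $\tau_3-\tau_1=\tau_4-\tau_2=\ell$ and $\tau_4-\tau_1=\nu\ell$, with $1<\nu<2$. Then $1-\vartheta=\sinh^2[(\nu-1)\ell/2]/\sinh^2(\ell/2)\leq(\nu-1)^2$, so $\vartheta\geq\nu(2-\nu)$. With $\ell=t_2-t_1$ and $c_i=(\nu-1)t_i$, this says
\begin{equation}
q(\tau+\nu t_1,\tau+\nu t_2)\leq\frac1{\nu(2-\nu)}\sum_{i=1}^2q(\tau+c_i+t_1,\tau+c_i+t_2).
\label{qgrowth}
\end{equation}

Subtracting Eq.~(\ref{SigmaS}) from the same equation for $x_U$, and rescaling the integration variables, we have
\begin{equation}
\eta(\tau,\tau+\nu s)=\nu^2\iint_{0<t_1<t_2<s}q(\tau+\nu t_1,\tau+\nu t_2)\,\frac{\sinh^2(\nu\ell/2)}{\sinh^2(\nu s/2)}\,\d t_1\d t_2,
\label{etaq}
\end{equation}
which also holds for $\nu=1$. Since $\sinh(\nu y)/\sinh y$ increases with $y$ and $\ell\leq s$, the ratio in the integrand is at most $\sinh^2(\ell/2)/\sinh^2(s/2)$.

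In case (b), $q$ is translation invariant. Equations (\ref{qgrowth}) and (\ref{etaq}) give $\eta(\nu s)\leq\frac{2\nu}{2-\nu}\eta(s)$, and $A(\nu s)\leq A(s)$ gives Eq.~(\ref{growth}).

In case (a), insert Eq.~(\ref{qgrowth}) in Eq.~(\ref{etaq}) and multiply by $\chi(\tau)\chi(\tau+\nu s)$. Because $0\leq c_i\leq(\nu-1)s$,
\begin{equation}
\chi(\tau)\chi(\tau+\nu s)\leq\e^{\kappa(\nu-1)s}\chi(\tau+c_i)\chi(\tau+c_i+s).
\end{equation}
Integrate over $\tau$ at fixed $t_1,t_2$, shifting $\tau\to\tau-c_i$ in the $i$th term. All integrands are non-negative, so the order of integration is immaterial. By Eq.~(\ref{etaq}) with $\nu=1$, each of the two terms is at most $\frac\nu{2-\nu}\e^{\kappa(\nu-1)s}p(s)$. This proves Eq.~(\ref{growth}).

\section{\label{App:B}Derivation of the convexity of $1/G$}

We have $(1/G)''=(2G'^2-GG'')/G^3$. Write $g_i=24/(2i+4)!$. After symmetrizing, the coefficient of $y^{n-2}$ in the numerator is
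\begin{equation}
\sum_{i+j=n}g_ig_j\left[3ij-\frac{n(n-1)}2\right]=\sum_{i+j=n}g_ig_j\left[\frac{n(n+2)}4-3\left(i-\frac n2\right)^2\right].
\end{equation}
For $n=2$ it equals $2/900-2/1680>0$.

For $n\geq3$, the weights $g_ig_j$ are proportional to $\binom Nm$, with $N=2n+8$ and $m=2i+4$. Over all even $m\in[0,N]$, the weighted mean of $(m-N/2)^2$ is $N/4$, because alternating binomial sums annihilate polynomials of degree less than $N$. Our sum omits $m=0,2,N-2,N$, the values farthest from the center, which lowers the mean. So the mean of $(i-n/2)^2$ is at most $(n+4)/8$, and the mean of the bracket is at least $(2n^2+n-12)/8>0$. All coefficients are positive, and $1/G$ is convex on $[0,\infty)$.

\section{\label{App:C}Derivation of the lower bound on $S$}

For unit acceleration, $\dot u=n$ and $\dot n=u+B$, where $n^2=-1$ and $B$ is orthogonal to $u$ and $n$. The length $|B|\leq b$ is the torsion. Fix $u_0=u(\tau)$ and let $f(s)=u_0\cdot u(\tau+s)=1+2S^2$. Then $f(0)=1$, $f'(0)=0$ and $f''(0)=1$. Let $(0,s_1)$ be the maximal interval on which $f'>0$.

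Decompose $u_0=fu-f'n+Z$, with $Z$ orthogonal to $u$ and $n$. We have $|Z|^2=f^2-f'^2-1$ and $f''=f+Z\cdot B$. On $(0,s_1)$, therefore,
\begin{equation}
(|Z|^2)'=-2f'\,Z\cdot B\leq2bf'|Z|.
\end{equation}
Thus $(\sqrt{|Z|^2+\epsilon})'\leq bf'$ for every $\epsilon>0$. As $Z(0)=0$, we get $|Z|\leq b(f-1)$. Using $f'=4SS'$, this gives
\begin{equation}
f'^2\geq4S^2\left[1+(1-b^2)S^2\right],\qquad S'\geq\frac12\sqrt{1+(1-b^2)S^2}.
\label{ode}
\end{equation}
Hence $f'$ cannot return to zero while the bracket is positive.

If $b\leq1$, then $s_1=\infty$, and integrating Eq.~(\ref{ode}) with $\zeta=1-b^2$ gives $S\geq S_w$. If $b>1$ and $s\leq1/b$, then $S\leq\sinh(s/2)\leq\sinh(1/2)/b$, so the bracket exceeds $0.72$. It follows that $s_1>1/b$ and $S\geq2s/5$ on $[0,1/b]$.

\end{document}
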